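# Extremes of multidimensional Gaussian processes: a proof by one shift and one short rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dębicki, Kosiński, Mandjes and Rolski found the logarithmic asymptotics of the probability that all coordinates of a Gaussian process with drift simultaneously exceed high levels. We give a short proof from first principles. The lower bound comes from translating a symmetric set. The upper bound comes from rotating two independent copies of the process through a small angle and applying Jensen's inequality. We use no convex duality, no orthant estimate, and neither Borell's inequality nor Gaussian isoperimetry. The proof also shows that one of the two hypotheses of the theorem is unnecessary.

## 1. The theorem

Let $X=(X(t))_{t\in T}$ be a centered $\mathbb R^n$-valued Gaussian process on a nonempty set $T\subseteq\mathbb R^m$. Suppose that each $X(t)$ has an invertible covariance matrix $\Sigma_t$. Fix a drift $d:T\to\mathbb R^n$ and a vector $q>0$. Inequalities between vectors are coordinatewise. Put

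$$
P(u)=\mathbb P\big(\exists t\in T:\ X(t)-d(t)>uq\big),\qquad
M(u)=\frac12\inf_{t\in T}\ \inf_{v\ge uq+d(t)}\langle v,\Sigma_t^{-1}v\rangle .
$$

As in [1], processes are taken to be separable. We use this convention only in the following form: $P(u)$ is unchanged when $T$ is replaced by a suitable countable subset.

The hypotheses of [1] are the following, where $k_{ij}(t)=(\Sigma_t^{-1})_{ij}\big/\sqrt{(\Sigma_t^{-1})_{ii}(\Sigma_t^{-1})_{jj}}$.

- **A1.** $\sup_{t\in T}k_{ij}(t)<1$ for all $i\ne j$.
- **A2.** $\sup_{t\in T}\,(X_i(t)-\varepsilon d_i(t))<\infty$ almost surely, for all $i$ and all $\varepsilon\in(0,1]$.

**Theorem 1.** *Assume A2. Then, as $u\to\infty$, we have $M(u)\to\infty$ and*
$$\log P(u)\sim -M(u).$$

### Previous results

Under A1 and A2 together, this is the main theorem of Dębicki, Kosiński, Mandjes and Rolski [1]. It extends three earlier results:

- the case of a bounded real process, due to Landau and Shepp [2] and Marcus and Shepp [3];
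- the case of a real process with drift, due to Dębicki [4];
- the case of two bounded processes, due to Piterbarg and Stamatovich [5].

The proof in [1] has four lemmas. For the upper bound, Lagrange duality produces optimal weights, depending on $u$ and $t$, that turn $X$ into a real process. This process is shown to be bounded, and its expected supremum is shown to tend to zero by uniform integrability. Borell's inequality is then applied. For the lower bound, A1 is used in a uniform volume estimate for cones.

Later papers give vector-valued Borell inequalities, which are upper bounds for centered continuous processes [6, Lemma 5.2], [7, Lemma 4.5], [8, Lemma 8]. Kosiński and Mandjes [9] treat non-Gaussian processes, assuming a large deviation hypothesis with regularly varying scalings. I know of no proof of the full theorem other than the one in [1].

### What is new

1. **A shorter and more elementary proof.** Section 2 needs none of the four lemmas of [1]. It also dispenses with Borell's inequality, which [1] takes as given. All the Gaussian estimates it needs are proved there.
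2. **A stronger statement.** Hypothesis A1 is removed. The theorem follows from an explicit two-sided inequality, Proposition 3, whose constants do not depend on the dimension.
3. **A repair.** The cone estimate of [1] fails in dimension three, as Section 3 shows. The present proof does not need it.

The basic tools are classical. Lemma 2 is the rotation argument of Maurey and Pisier [10], stopped at an angle $\theta$. Partial rotations also occur in Ledoux's work on isoperimetry [11]. Pairing a typical copy of a process with an exceptional copy goes back to Fernique [12]. The bound for translates of symmetric sets is Borell's [13], and it is a standard route to Gaussian large deviation lower bounds [14, Chapter 4].

The observation that makes these tools suffice is the following. The usual Maurey–Pisier argument makes a quarter turn and loses a factor $(2/\pi)^2$ in the exponent, so it does not give the sharp rate. A turn through $\theta$ loses only about $(\sin\theta/\theta)^2$, provided that typical paths are much smaller than $\theta$ times the barrier $uq+d$. Hypothesis A2 guarantees this for every fixed $\theta$ once $u$ is large. I have not seen this use of a small angle elsewhere.

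## 2. The proof

Let $g,g'$ be independent standard Gaussian vectors in $\mathbb R^N$, each with law $\gamma$. Write $\|\cdot\|$ for the Euclidean norm, and set
$$g_\alpha=g\cos\alpha+g'\sin\alpha .$$

**Lemma 2.** *If $f:\mathbb R^N\to\mathbb R$ is 1-Lipschitz, $\theta>0$ and $s\ge0$, then*
$$\mathbb P\big(f(g_\theta)-f(g)\ge\theta s\big)\le e^{-s^2/2}.$$

*Proof.* Let $Z=(f(g_\theta)-f(g))/\theta$. By Markov's inequality it suffices to show that $\mathbb E e^{sZ}\le e^{s^2/2}$. For this we may assume that $f$ is smooth, since convolution approximates $f$ uniformly by smooth 1-Lipschitz functions.

The velocity $\dot g_\alpha=-g\sin\alpha+g'\cos\alpha$ is a standard Gaussian vector independent of $g_\alpha$. Also, $Z$ is the average of $\langle\nabla f(g_\alpha),\dot g_\alpha\rangle$ over $\alpha\in[0,\theta]$. Jensen's inequality and conditioning on $g_\alpha$ give
$$
\mathbb E e^{sZ}\le\frac1\theta\int_0^\theta\mathbb E\,e^{s\langle\nabla f(g_\alpha),\dot g_\alpha\rangle}\,d\alpha
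=\frac1\theta\int_0^\theta\mathbb E\,e^{s^2\|\nabla f(g_\alpha)\|^2/2}\,d\alpha\le e^{s^2/2}.\qquad\square
$$

**Proposition 3.** *Let $T$ be countable, let $b:T\to\mathbb R^n$, and let $0<\theta<1/3$. Put*
$$
P=\mathbb P\big(\exists t:\ X(t)>b(t)\big),\qquad
p=\mathbb P\big(\forall t,i:\ |X_i(t)|<\theta^2b_i(t)\big),
$$
$$
M=\frac12\inf_t\inf_{v\ge b(t)}\langle v,\Sigma_t^{-1}v\rangle .
$$
*If $p>0$, then*
$$
p\,e^{-(1+\theta^2)^2M}\ \le\ P\ \le\ p^{-1}e^{-(1-3\theta)^2M}.\tag{1}
$$

*Proof.* Note that $p>0$ forces $b(t)>0$ for all $t$. The numbers $P,p,M$ are monotone limits of their values on finite sets increasing to $T$, so we may assume that $T$ is finite.

Realize the process as $X(t)=A_tg$, where the $A_t$ are $n\times N$ matrices and $A_tA_t^{\top}=\Sigma_t$. Then $P=\gamma(E)$ and $p=\gamma(K)$, where
$$
E=\{x:\ A_tx>b(t)\text{ for some }t\},\qquad
K=\{x:\ -\theta^2b(t)<A_tx<\theta^2b(t)\text{ for all }t\}.
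$$
The shortest solution of $A_th=v$ is $h=A_t^{\top}\Sigma_t^{-1}v$, because this solution is orthogonal to $\ker A_t$. Its squared length is $\langle v,\Sigma_t^{-1}v\rangle$. Therefore
$$
\sqrt{2M}=\min\{\|h\|:\ A_th\ge b(t)\text{ for some }t\}.\tag{2}
$$
The minimum is attained because the set of such $h$ is closed and nonempty.

*Lower bound.* Let $h$ and $t$ attain the minimum, and put $a=(1+\theta^2)h$. For $x\in K$,
$$A_t(x+a)>-\theta^2b(t)+(1+\theta^2)b(t)=b(t).$$
Hence $K+a\subseteq E$. Since $K=-K$,
$$
P\ge\gamma(K+a)=e^{-\|a\|^2/2}\int_Ke^{-\langle a,x\rangle}\,d\gamma(x)
=e^{-\|a\|^2/2}\int_K\cosh\langle a,x\rangle\,d\gamma(x)\ge p\,e^{-(1+\theta^2)^2M}.
$$

*Upper bound.* Consider the event $\{g\in K,\ g'\in E\}$, which has probability $pP$. On this event, choose $t$ with $A_tg'>b(t)$. For every $x\in K$,
$$
A_t(g_\theta-x)=\sin\theta\,A_tg'+\cos\theta\,A_tg-A_tx
\ \ge\ (\sin\theta-2\theta^2)\,b(t)\ \ge\ \theta(1-3\theta)\,b(t),
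$$
because $\sin\theta\ge\theta-\theta^2$. By (2), it follows that $\|g_\theta-x\|\ge\theta s$, where $s=(1-3\theta)\sqrt{2M}$.

So on this event the 1-Lipschitz function $f=\operatorname{dist}(\cdot,K)$ satisfies $f(g)=0$ and $f(g_\theta)\ge\theta s$. Lemma 2 gives
$$pP\le e^{-s^2/2}=e^{-(1-3\theta)^2M}.\qquad\square$$

**Proof of Theorem 1.** It suffices to let $u\to\infty$ along an arbitrary sequence. We may then assume that $T$ is countable. Indeed, for each $u$ in the sequence, keep a countable set that determines $P(u)$ and a minimizing sequence of times for $M(u)$. Restricting to the union of these sets preserves $P(u)$, $M(u)$ and A2.

Fix $\theta\in(0,1/3)$. Take $b=uq+d$ in Proposition 3, and write $p(u)$ for the corresponding $p$. By A2, and because $-X$ has the same law as $X$,
$$
\xi:=\sup_{t,i}\frac{|X_i(t)|-\theta^2d_i(t)}{q_i}<\infty\quad\text{almost surely}.
$$
Hence $p(u)\ge\mathbb P(\xi<\theta^2u)\to1$. The events defining $P(u)$ and $p(u)$ are disjoint, so $P(u)\to0$. The lower bound in (1) then forces $M(u)\to\infty$.

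Taking logarithms in (1) and dividing by $M(u)$, we get
$$
(1-3\theta)^2\le\liminf\frac{-\log P(u)}{M(u)}\le\limsup\frac{-\log P(u)}{M(u)}\le(1+\theta^2)^2 .
$$
Let $\theta\downarrow0$. $\square$

## 3. Complements

Nothing in this section is needed for the proof above.

**A single time gives the rate.** Apply the lower bound in (1) to each one-point set $\{t\}$, and take the supremum over $t$. Restricting to one point can only increase $p$. The same passage to the limit therefore shows, under A2 alone, that
$$\log P(u)\sim\sup_{t\in T}\log\mathbb P\big(X(t)-d(t)>uq\big).$$

**Singular covariances.** Invertibility was used only in (2). For singular $\Sigma_t$, interpret $\langle v,\Sigma_t^{-1}v\rangle$ using the pseudoinverse when $v$ lies in the range of $\Sigma_t$, and as $+\infty$ otherwise. This is still the infimum of $\|h\|^2$ subject to $A_th=v$. So (1) holds whenever $M<\infty$ and $p>0$, and Theorem 1 holds along those $u$ with $M(u)<\infty$. If $M(u)=\infty$, then $P(u)=0$.

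**Removing A1 covers natural examples.** Let $Y_1,Y_2$ be independent fractional Brownian motions with Hurst indices $0<H_1<H_2<1$. On $T=[1,\infty)$, take $X=(Y_1+Y_2,\,Y_1-Y_2)$ and $d(t)=(t,t)$. Hypothesis A2 holds because the paths are continuous and $Y_i(t)/t\to0$ almost surely. However,
$$k_{12}(t)=\frac{t^{2H_2}-t^{2H_1}}{t^{2H_2}+t^{2H_1}}\longrightarrow1\qquad(t\to\infty),$$
so A1 fails. Theorem 1 still applies.

**The cone estimate in [1].** Write $m(u,t)=\inf_{v\ge uq+d(t)}\langle v,\Sigma_t^{-1}v\rangle$. Lemma 4 of [1], in the numbering of the arXiv version, asserts that A1 implies
$$
\log\mathbb P\big(X(t)-d(t)>uq\big)\ge-\tfrac12m(u,t)-C_1\sqrt{m(u,t)}+C_2,\tag{3}
$$
with constants independent of $t$. Its proof infers a lower bound on the local volume of a cone from lower bounds on the angles between the cone's edges. But three well-separated edges can be almost coplanar.

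For a counterexample, let $\zeta_1,\zeta_2,\zeta_3$ be independent standard normal variables. Take $T=(0,1]$, $d=0$, $q=(1,1,1)$ and
$$X(t)=(\zeta_1-\zeta_3/t,\ \ \zeta_2-\zeta_3/t,\ \ \zeta_3/t).$$
Then
$$\langle v,\Sigma_t^{-1}v\rangle=(v_1+v_3)^2+(v_2+v_3)^2+t^2v_3^2 .$$
Thus $k_{12}=0$ and $k_{13}=k_{23}=(2+t^2)^{-1/2}$, so A1 holds. For fixed $u>0$, the quantity $m(u,t)=(8+t^2)u^2$ is bounded in $t$. On the other hand,
$$\mathbb P\big(X(t)>uq\big)\le\mathbb P(0<\zeta_3<t\zeta_1)\longrightarrow0\qquad(t\downarrow0).$$
This contradicts (3).

This process does not satisfy A2, but adding A2 does not rescue the volume bound. The bounded process $tX(t)$ satisfies both A1 and A2. In the coordinates $\zeta$, its exceedance region at time $t$ is, up to its boundary, a translate of the cone spanned by $(1,0,0)$, $(0,1,0)$ and $(1,1,t)$. The point of this translate nearest the origin is its apex. The volume of the part within distance 1 of the apex tends to zero with $t$, whereas the proof in [1] requires it to stay bounded below.

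The main theorem of [1] is nevertheless true, since it is contained in Theorem 1.
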